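\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\Lie}{\mbox{\pounds}}

\begin{document}
\title[A short proof of the strong maximum principle]{A short proof of the
strong maximum principle for subriemannian mean curvature operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the strong maximum principle of
Cheng, Chiu, Hwang and Yang for the horizontal mean curvature and the
$p$-sublaplacian. At a nonsingular touching point the proof consists of
minimizing one explicit function and counting dimensions. An isolated
singular touching point requires, in addition, one integration by parts.
Bony's theorem is not used. The argument also removes the symmetry
assumption in the nonsingular case and treats all exponents in the singular
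case.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

The strong maximum principle (SMP) for elliptic operators goes back to Hopf
\cite{Ho}. Bony \cite{Bony} extended it to sums of squares of vector fields
satisfying H\"ormander's condition. Building on his work, Cheng, Chiu, Hwang
and Yang \cite{CCHY} proved the SMP for mean curvature operators on
subriemannian manifolds in two cases: at a nonsingular touching point, and at
a touching point which is an isolated singular point of one of the two
hypersurfaces.

In the first case they write the linearized operator as a sum of squares in
an adapted frame and apply Bony's theorem. That theorem rests on a barrier
argument for the exterior normals of the contact set, an invariance theorem
for closed sets, and an approximation of the flows of brackets. The later
results of Capogna and Zhou \cite{CZ} and of Bardi and Goffi \cite{BG}, which
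allow weak solutions, also pass through exterior normals and the invariance
theorem. For the second case, a weak comparison principle is developed in
\cite{CCHY} by means of Sard's theorem and Stokes' formula on domains from
which the singular set has been excised.

The purpose of this note is to prove both cases directly. We need no adapted
frames, sums of squares, exterior normals, invariance theorem, approximation
of flows or weak comparison principle. The proofs of Theorems A--D below use
only calculus and the basic theory of ordinary differential equations.

Given $C^1$ vector fields $X_1,\dots,X_r$, let $\Lie(X_1,\dots,X_r)$ consist
of these fields and their iterated brackets, a bracket being formed only when
both entries are $C^1$. Its \emph{rank} at a point is the dimension of the
span of its values there. For smooth fields this is the usual rank. For a
field of subspaces $\mathcal D$, we let $\rank\Lie(\mathcal D)$ at a point be
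the largest rank obtained from finitely many local $C^1$ sections of
$\mathcal D$.

We begin with a quasilinear operator on an open set $\Omega\subset R^n$,
\begin{equation*}
Q\phi=a^{ij}(x,\phi,D\phi)D_{ij}\phi+b(x,\phi,D\phi).
\end{equation*}
The coefficients are defined on an open set of triples $(x,z,\zeta)$ which
contains the $1$-jets of the functions considered. They are continuous, and
locally Lipschitz in $(z,\zeta)$, locally uniformly in $x$.

\bigskip

\textbf{Theorem A.} \textit{Let $\phi,\psi\in C^2(\Omega)$ satisfy
$\psi\ge\phi$ and $Q\psi\le Q\phi$, and put $E=\{\phi=\psi\}$. Assume that
$\tilde a^{ij}(x):=a^{ij}(x,\phi(x),D\phi(x))$ is symmetric and nonnegative.
Let $X_1,\dots,X_r$ be $C^1$ vector fields such that}
\begin{equation}\label{sub}
\tilde a^{ij}(x)\eta_i\eta_j>0\quad\textit{whenever }\eta\cdot X_k(x)\ne0
\textit{ for some }k.
\end{equation}

\textit{(1) An integral curve of $X_k$ which meets $E$ is contained in $E$.}

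\textit{(2) If $\Lie(X_1,\dots,X_r)$ has rank $d$ at $p_0\in E$, then $E$
contains a $C^1$ submanifold through $p_0$ of dimension at least $d$. Each of
its points is joined to $p_0$ by finitely many integral arcs of the fields
$\pm X_k$.}

\bigskip

Now let $M$ be a manifold of dimension $m+1$ with a smooth nonnegative inner
product $\langle\cdot,\cdot\rangle^*$ on $T^*M$ and a volume form $dv_M$.
Write $|\cdot|_*$ for the associated seminorm. Define $G:T^*M\to TM$ by
$\omega(G\eta)=\langle\omega,\eta\rangle^*$, and let $\xi$ be the range of
$G$. A covector annihilates $\xi$ exactly when its seminorm is zero. A point
is \emph{singular} for $\phi$ if $|d\phi|_*=0$ there. At the other points we
set, for $p\ge0$,
\begin{equation*}
H_{\phi,p}=\dv\bigl(|d\phi|_*^{p-1}G(d\phi)\bigr),
\end{equation*}
where the divergence is taken with respect to $dv_M$. This is the operator of
\cite{CCHY}: the horizontal mean curvature if $p=0$, and the $p$-sublaplacian
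(in their normalization of the exponent) if $p>0$.

\bigskip

\textbf{Theorem B.} \textit{Let $p\ge0$ and let $b$ be smooth. Let
$\phi,\psi$ be $C^2$ functions, nonsingular at $p_0$, with
$\phi(p_0)=\psi(p_0)=0$. Suppose that near $p_0$}
\begin{equation*}
\psi\ge\phi,\qquad H_{\psi,p}+b(x,\psi,D\psi)\le H_{\phi,p}+b(x,\phi,D\phi).
\end{equation*}

\textit{(a) If $\rank\Lie(\xi\cap\ker d\phi)\ge m$ at $p_0$, then the
hypersurfaces $\{\phi=0\}$ and $\{\psi=0\}$ coincide near $p_0$.}

\textit{(b) If $p>0$ and $\rank\Lie(\xi)=m+1$ at $p_0$, then $\phi=\psi$ near
$p_0$.}

\bigskip

This contains Theorem B of \cite{CCHY}. There the functions are smooth,
$\partial b/\partial z\le0$, and $\xi$ has constant dimension. The rank
condition in part (a) is imposed there on every hyperplane field in $\xi$, and
in particular on $\xi\cap\ker d\phi$.

We turn to graphs. Take coordinates $(x,x^{m+1})\in\Omega\times I$ on $M$,
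where $\Omega\subset R^m$ is a domain and $I$ an interval. For
$u\in C^2(\Omega,I)$ put $\phi=u(x)-x^{m+1}$ and
\begin{equation*}
H_p(u)(x)=H_{\phi,p}(x,u(x)),\qquad
\mathcal D_u(x)=\pi_*(\xi\cap\ker d\phi)_{(x,u(x))},
\end{equation*}
where $\pi(x,x^{m+1})=x$. Let $S(u)$ be the set of $x$ for which $(x,u(x))$
is singular for $\phi$. It is closed in $\Omega$. We call the coordinates
\emph{invariant} if the coefficients of $\langle\cdot,\cdot\rangle^*$ and
$dv_M$ do not depend on $x^{m+1}$. In invariant coordinates we only require
these coefficients to be $C^1$.

\bigskip

\textbf{Theorem C.} \textit{Let $p\ge0$. Suppose $u,v\in C^2(\Omega,I)$
satisfy}
\begin{equation}\label{comp}
v\ge u\textit{ in }\Omega,\qquad
H_p(v)\le H_p(u)\textit{ in }\Omega\setminus(S(u)\cup S(v)),\qquad
v(p_0)=u(p_0).
\end{equation}
\textit{If $p_0\notin S(u)$ and $\rank\Lie(\mathcal D_u)=m$ at $p_0$, then
$v=u$ near $p_0$.}

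\bigskip

\textbf{Theorem D.} \textit{Let $p\ge0$ and $m\ge2$, and suppose the
coordinates are invariant. Assume \eqref{comp}, $S(u)=\{p_0\}$ and
$\mathcal H_{m-1}(S(v))=0$, where $\mathcal H_{m-1}$ is Hausdorff measure. If
$\rank\Lie(\mathcal D_u)=m$ in $\Omega\setminus\{p_0\}$, then $v\equiv u$ in
$\Omega$.}

\bigskip

In both theorems the assumptions on $S(u),S(v),\mathcal D_u$ may be replaced
by the same assumptions on $S(v),S(u),\mathcal D_v$. Indeed, reversing the
sign of $x^{m+1}$ replaces $(u,v)$ by $(-v,-u)$ and preserves \eqref{comp}.

Theorem C contains Theorems C, C$'$ and F of \cite{CCHY}, and Theorem D
contains their Theorems J and J$'$. We verify this in Section 4. Theorem C
needs no isometric translations. Theorem D allows $p>0$ and does not need the
sign condition on $\dv\vec F^{\,b}$ of their Theorem J. Like \cite{CCHY}, we
do not treat touching points which are nonisolated singular points of both
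graphs.

Several ingredients have earlier sources. The exponential in the proof of
Theorem A is Hopf's. Barriers on paraboloids were used by Nirenberg
\cite{Ni}, and propagation along trajectories was studied by Hill \cite{Hi}
and Redheffer \cite{Re}. Part (1) of Theorem A is a statement of this known
type, and \eqref{sub} is the subunit condition in the form given in
\cite{BG}. Our shortcut is to minimize over the parameter of the trajectory
as well, in the manner of the doubling of variables in \cite{CIL}. The
dimension count in part (2) is Krener's proof \cite{Kr} of the
Chow--Rashevskii theorem. The idea of integrating the difference of the two
normals, used for Theorem D, comes from \cite{CHMY} and \cite{CCHY}.

\section{Proofs of Theorems A, B, and C}

\begin{proof}[Proof \textbf{(of Theorem A)}]
(1) Put $w=\psi-\phi\ge0$. Let $X$ be one of the fields $\pm X_k$, and let
$\gamma$ be an integral curve of $X$ with $\gamma(0)\in E$. Since $E$ is
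closed, it suffices to show that $w(\gamma(T))=0$ for all small $T>0$.

The $1$-jets of $\phi$ and $\psi$ agree at $\gamma(0)$. So on a small closed
ball $\bar B$ centered there, $Q\psi\le Q\phi$ gives
\begin{equation}\label{lin}
\begin{split}
\tilde a^{ij}D_{ij}w&\le\bigl(\tilde a^{ij}-a^{ij}(x,\psi,D\psi)\bigr)D_{ij}\psi
+b(x,\phi,D\phi)-b(x,\psi,D\psi)\\
&\le C(w+|Dw|).
\end{split}
\end{equation}
Let $L$ be a Lipschitz constant of $X$ on $\bar B$. Take $T>0$ with
$4LT\le1$ and $\gamma([-T,T])\subset B$, and suppose $w(\gamma(T))>0$. Fix $K$
so large that the closed balls $B_t$ with center $\gamma(t)$ and radius
$\sqrt{T/K}$ lie in $B$ for $|t|\le T$, and $w>0$ on $B_T$. Given
$\lambda>0$, choose $\varepsilon>0$ with $\varepsilon e^{\lambda T}<w$ on
$B_T$. Let $(x,t)$ be a minimum point on $\bar B\times[-T,T]$ of
\begin{equation*}
w(x)-\varepsilon e^{\lambda f(x,t)},\qquad f(x,t):=t-K|x-\gamma(t)|^2.
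\end{equation*}
Comparison with the point $(\gamma(0),0)$ gives
\begin{equation}\label{val}
0\le w(x)\le\varepsilon(e^{\lambda f}-1).
\end{equation}
Hence $f\ge0$, that is, $K|x-\gamma(t)|^2\le t$. In particular $t\ge0$ and
$x\in B_t$. Also $t\ne T$, by \eqref{val} and the choice of $\varepsilon$. So
the minimum is interior.

Put $\eta=D_xf=-2K(x-\gamma(t))$, so that $|\eta|\le2\sqrt{KT}$. The
vanishing of the $t$-derivative says that $\eta\cdot X(\gamma(t))=1$.
Therefore
\begin{equation*}
\eta\cdot X(x)\ge1-2KL|x-\gamma(t)|^2\ge1-2LT\ge\tfrac12 .
\end{equation*}
The pairs $(x,\eta)$ with $x\in\bar B$, $|\eta|\le2\sqrt{KT}$ and
$\eta\cdot X(x)\ge\frac12$ form a compact set. By \eqref{sub} we have
$\tilde a^{ij}\eta_i\eta_j\ge\kappa$ on this set, with $\kappa>0$ independent
of $\lambda$ and $\varepsilon$. Minimality in $x$ gives
\begin{equation*}
Dw=\varepsilon e^{\lambda f}\lambda\eta,\qquad
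D^2w\ge\varepsilon e^{\lambda f}(\lambda^2\eta\otimes\eta-2K\lambda\,\mathrm{Id}).
\end{equation*}
Insert these relations and \eqref{val} in \eqref{lin}, and divide by
$\varepsilon e^{\lambda f}$. We obtain
\begin{equation*}
\kappa\lambda^2\le2K\lambda\max_{\bar B}\operatorname{tr}\tilde a
+C\bigl(1+2\lambda\sqrt{KT}\bigr),
\end{equation*}
which is false for large $\lambda$.

(2) Choose a neighborhood $U$ of $p_0$ in which the rank is at least $d$. Let
$O$ be the set of points reached from $p_0$ within $U$ by finitely many
integral arcs of the $\pm X_k$. By (1), $O\subset E$. Among the nonempty
$C^1$ submanifolds contained in $O$, points included, let $N$ have the
largest dimension.

If $X_k(q)\notin T_qN$ for some $q\in N$, then $(t,y)\mapsto\exp(tX_k)y$
embeds a neighborhood of $(0,q)$ in $R\times N$ into $O$, contrary to the
choice of $N$. Thus all the $X_k$ are tangent to $N$. So are their
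brackets,\footnote{This is standard for smooth data, and the $C^1$ case is no
harder. Write $N$ locally as a graph $x''=g(x')$, and split the restrictions
of two tangent $C^1$ fields as $(X',X'')$ and $(Y',Y'')$, regarded as
functions of $x'$. Tangency means $X''=X'g$ and $Y''=Y'g$. Along $N$ the
bracket equals $([X',Y'],X'Y''-Y'X'')$. Its second entry is $[X',Y']g$, as
one sees by mollifying $g$ and passing to the limit in distributions.} and
hence $\dim N\ge d$. Finally, some composition of flows takes a point $q\in N$
back to $p_0$. It is a local $C^1$ diffeomorphism, and it maps a neighborhood
of $q$ in $N$ onto the required submanifold of $O$.
\end{proof}

To apply Theorem A we need only the principal part of $H_{\phi,p}$. In local
coordinates let $\rho>0$ be the density of $dv_M$, and put
$A(x,\alpha)=|\alpha|_*^{p-1}G\alpha$ for covectors with $|\alpha|_*\ne0$.
Then
\begin{equation}\label{H}
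H_{\phi,p}=\rho^{-1}D_i\bigl(\rho A^i(x,d\phi)\bigr)
=a^{ij}(x,d\phi)D_{ij}\phi+b_0(x,d\phi),
\end{equation}
where $a^{ij}=\partial A^i/\partial\alpha_j$ is symmetric and
$b_0=\rho^{-1}\partial_{x^i}(\rho A^i)$. With $\nu=\alpha/|\alpha|_*$,
differentiation gives
\begin{equation*}
a^{ij}\eta_i\eta_j=|\alpha|_*^{p-1}
\Bigl(\bigl|\eta-\langle\eta,\nu\rangle^*\nu\bigr|_*^2
+p\,(\langle\eta,\nu\rangle^*)^2\Bigr)\ge0 .
\end{equation*}
If this vanishes, then $\eta$ agrees on $\xi$ with a multiple of $\alpha$, and
the multiple is zero if $p>0$. Consequently
\begin{equation}\label{sym}
a^{ij}\eta_i\eta_j>0\quad\text{if }\eta(X)\ne0\text{ for some }
\begin{cases}X\in\xi\cap\ker\alpha,&p=0,\\ X\in\xi,&p>0.\end{cases}
\end{equation}

\begin{proof}[Proof \textbf{(of Theorem B)}]
We apply Theorem A to $H_{\cdot,p}+b$ near $p_0$. For (a), take the $X_k$ to
be sections of $\xi\cap\ker d\phi$ of rank at least $m$. They satisfy
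\eqref{sub} by \eqref{sym}. Since $X_k\phi=0$, the submanifold given by
Theorem A lies in $\{\phi=\psi=0\}$. Its dimension is at least $m$, so it is a
neighborhood of $p_0$ in each of the two hypersurfaces. For (b), take
sections of $\xi$ of rank $m+1$. The submanifold is then open in $M$.
\end{proof}

\begin{proof}[Proof \textbf{(of Theorem C)}]
Since $Dv(p_0)=Du(p_0)$, both graphs are nonsingular near $p_0$. By
\eqref{H},
\begin{equation*}
H_p(u)=\sum_{i,j\le m}a^{ij}\bigl((x,u),(Du,-1)\bigr)D_{ij}u
+b_0\bigl((x,u),(Du,-1)\bigr).
\end{equation*}
This is an operator of the type allowed in Theorem A. (For $C^1$ invariant
data the coefficients do not depend on the value of $u$, so the Lipschitz
condition still holds.) Applying \eqref{sym} to covectors $(\eta,0)$, we see
that sections of $\mathcal D_u$ satisfy \eqref{sub}. Theorem A with $d=m$
gives the conclusion.
\end{proof}

\section{Singularities and proof of Theorem D}

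\begin{proof}[Proof \textbf{(of Theorem D)}]
Put $w=v-u$ and $S=S(v)$. Since $Dw(p_0)=0$, we have $S(u)\subset S$. By
Theorem C the zero set of $w$ is open and closed in the connected set
$\Omega\setminus\{p_0\}$. So either $w\equiv0$, or $w>0$ in
$\Omega\setminus\{p_0\}$. Assume the latter. Fix a ball
$B\subset\subset\Omega$ centered at $p_0$, take
$0<\varepsilon<\min_{\partial B}w$, and let
$W=\{x\in B:w(x)<\varepsilon\}$. We will show that $Dw=0$ in $W$, which is a
contradiction.

Write $\alpha=(Du,-1)$ and $\beta=(Dv,-1)$. On $\Omega\setminus S$ define the
$C^1$ vector field
\begin{equation*}
V^i=\rho\,\bigl(A^i(x,\beta)-A^i(x,\alpha)\bigr),\qquad 1\le i\le m.
\end{equation*}
It is bounded on $\bar B\setminus S$, because
$|A(x,\alpha)|\le C|\alpha|_*^p$. As nothing depends on $x^{m+1}$, \eqref{H}
shows that its Euclidean divergence satisfies
\begin{equation*}
\dv V=\rho\,(H_p(v)-H_p(u))\le0 .
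\end{equation*}
Let $s=|\alpha|_*$ and $t=|\beta|_*$. Since $\beta-\alpha=(Dw,0)$, expanding
the inner product gives
\begin{equation}\label{mon}
\begin{split}
\rho^{-1}V\cdot Dw&=\langle t^{p-1}\beta-s^{p-1}\alpha,\beta-\alpha\rangle^*\\
&=(t^p-s^p)(t-s)+\tfrac12(t^ps+s^pt)
\Bigl|\frac\beta t-\frac\alpha s\Bigr|_*^2\ge0 .
\end{split}
\end{equation}
(For $p=0$ this is a known identity; see \cite[Lemma 5.1]{CCHY} and the
references given there.)

For $\delta>0$, cover the compact set $S\cap\bar B$ by finitely many open
balls $B(x_j,r_j)$ with $x_j\in S$ and $\sum r_j^{m-1}<\delta$. Fix a smooth
function $\chi:R^m\to[0,1]$ with $\chi(x)=0$ for $|x|\le1$ and $\chi(x)=1$ for
$|x|\ge2$, and put $\chi_\delta(x)=\prod_j\chi((x-x_j)/r_j)$. Then
$\chi_\delta$ vanishes near $S\cap\bar B$, $\int|D\chi_\delta|\le C\delta$,
and $\chi_\delta\to1$ pointwise on $B\setminus S$ as $\delta\to0$.

Let $h=\max(\varepsilon-w,0)$ on $B$. The field $\chi_\delta h^2V$ is $C^1$
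with compact support in $B$, so its divergence has integral zero. Thus
\begin{equation*}
2\int_{B\setminus S}\chi_\delta\,h\,V\cdot Dw
=\int_{B\setminus S}\chi_\delta h^2\dv V
+\int_{B\setminus S}h^2\,V\cdot D\chi_\delta\le C'\delta .
\end{equation*}
By \eqref{mon} and Fatou's lemma, $V\cdot Dw=0$ on $W\setminus S$. Both terms
in the last line of \eqref{mon} are nonnegative, so $\beta/t=\alpha/s$ on
$\xi$ at these points. Hence $\beta-\alpha$ annihilates $\xi\cap\ker\alpha$.
This says that $Xw=0$ on $W\setminus S$ for every local section $X$ of
$\mathcal D_u$. The same then holds for all brackets of such sections, and
the rank condition gives $Dw=0$ on $W\setminus S$. Since $S$ has no interior
points, $Dw=0$ in $W$.
\end{proof}

\section{Applications: the original statements and Heisenberg groups}

It remains to match the formulations of \cite{CCHY} with ours.

\medskip

\textbf{Isometric translations.} Theorems C, C$'$ and J$'$ of \cite{CCHY}
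assume a local flow $\Psi_a$ which preserves
$\langle\cdot,\cdot\rangle^*$ and $dv_M$ and is transversal to the
hypersurfaces. Coordinates in which its generator is
$\partial/\partial x^{m+1}$ are invariant. In these coordinates the defining
functions with $\phi\circ\Psi_a=\phi-a$ are exactly the functions
$u(x)-x^{m+1}$. Their rank condition makes the hyperplane field
$\xi\cap\ker d\phi$ bracket generating on the nonsingular part of the graph.
As $\pi$ maps the graph diffeomorphically onto $\Omega$, it follows that
$\rank\Lie(\mathcal D_u)=m$ there.

Their Theorem C is phrased in terms of the first variation of the form
$\sigma=\nu_p\,\lrcorner\,dv_M$ along $\nu_p=|d\phi|_*^{p-1}G(d\phi)$. We have
$\nu_p\,\lrcorner\,\sigma=0$ and $d\sigma=H_{\phi,p}\,dv_M$. Cartan's formula
therefore gives $L_{f\nu_p}\sigma=fH_{\phi,p}\,\sigma$, so the curvature
defined by this variation is $H_p(u)$. The three theorems are thus special
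cases of Theorems C and D.

\medskip

\textbf{The operator $H_{\vec F}$.} For a $C^1$ vector field
$\vec F=(F_1,\dots,F_m)$ on $\Omega$, take on $\Omega\times R$ the standard
volume form and $|\eta|_*^2=\sum_{i\le m}(\eta_i-F_i\eta_{m+1})^2$. These
coordinates are invariant, and
\begin{equation*}
H_0(u)=H_{\vec F}(u):=\dv\frac{\nabla u+\vec F}{|\nabla u+\vec F|},\qquad
\mathcal D_u=(\nabla u+\vec F)^\perp,\qquad S(u)=\{\nabla u+\vec F=0\}.
\end{equation*}
Theorem F of \cite{CCHY} now follows from Theorem C and connectedness, and
their Theorem J follows from Theorem D. In the following situation the rank
and measure hypotheses hold automatically (compare
\cite[Proposition 4.1]{CCHY} and \cite[Lemma 5.4]{CHMY}). It includes
horizontal graphs in the Heisenberg groups $H_n$, $n\ge2$.

\bigskip

\textbf{Corollary E.} \textit{Suppose
$\rank(\partial_kF_j-\partial_jF_k)\ge3$ in $\Omega$, and let
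$u,v\in C^2(\Omega)$ satisfy \eqref{comp} for $H_{\vec F}$. If $p_0$ is
nonsingular, or is an isolated point of $S(u)$ or of $S(v)$, then $v=u$ near
$p_0$.}

\begin{proof}
Let $\theta=du+\sum F_j\,dx^j$, so that $\mathcal D_u=\ker\theta$. A skew form
which vanishes on a hyperplane has rank at most $2$. So at each nonsingular
point there are local $C^1$ sections $X,Y$ of $\mathcal D_u$ with
$\theta([X,Y])=-d\theta(X,Y)\ne0$, and hence $\rank\Lie(\mathcal D_u)=m$.

The Jacobian matrix $J$ of $\nabla v+\vec F$ satisfies $\rank(J-J^T)\ge3$,
whence $\rank J\ge2$. Thus $S(v)$ lies locally in a $C^1$ submanifold of
codimension $2$, and $\mathcal H_{m-1}(S(v))=0$. The same statements hold with
$u$ and $v$ interchanged. Now apply Theorem C or D in a small ball about
$p_0$.
\end{proof}

\textbf{Intrinsic graphs.} For a smooth hypersurface in $H_n$, $n\ge2$, the
same bracket argument, applied to the contact form, verifies the rank
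condition at nonsingular points. Intrinsic graphs have no singular points,
and Theorem C holds in arbitrary coordinates. So Theorem E of \cite{CCHY}
holds without its assumptions that one curvature is constant and that the
$\eta^{n+1}$-derivatives do not vanish.

\medskip

\textbf{Sums of squares.} In Theorem A of \cite{CCHY} the $a^{ij}$ do not
depend on $z$, $\partial b/\partial z\le0$, and
$\tilde a=\sum X_k\otimes X_k$ with smooth $X_k$, which implies \eqref{sub}.
If $\phi-\psi$ has a maximum $c\ge0$, then $Q(\psi+c)\le Q\psi\le Q\phi$. By
our Theorem A, the set where the maximum is attained is a union of orbits of
the $X_k$. Their formulation concerns integral curves of arbitrary fields in
the module generated by $\Lie(X_1,\dots,X_r)$. For this one adds the orbit
theorem \cite{Su}: the orbits of a family of smooth vector fields are immersed
submanifolds to which the fields are tangent. Every field in the module is
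then tangent to the orbits, so each of its integral curves stays in one orbit.
This remark is not used elsewhere in the note.

\end{document}
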